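\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{mainconstruction}[theorem]{Main Construction}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\phi\varphi
\let\pa\partial
\let\na\nabla
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\dF{d_{\mathcal{F}}}
\def\Mpar{\mathcal{M}_\parallel}
\def\Gpar{\Gamma_\parallel}
\def\fp{\mathfrak{p}}
\def\fk{\mathfrak{k}}
\def\fz{\mathfrak{z}}
\def\ft{\mathfrak{t}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}

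\title{Classification of closed initial data sets for Lorentzian manifolds with lightlike parallel spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ammann, Kr\"oncke and M\"uller obtained initial data for lightlike parallel spinors from curves of Riemannian metrics with parallel spinors. We determine all such initial data on closed manifolds. The data carry a foliation of codimension one whose leaves are compact or dense. For dense leaves we give an explicit normal form, and we show that an arbitrarily small deformation makes the leaves compact, as Ammann and Gl\"ockle expected. For compact leaves we compute the obstruction to closing up the spinor, and we show that a small perturbation and a finite cyclic covering always remove it.
\end{abstract}

\section{Introduction}

\subsection{Lightlike parallel spinors}

A parallel spinor on a Lorentzian manifold forces special holonomy and produces a parallel causal vector field. If this field is timelike, the metric is locally a product. If it is lightlike, the geometry is far more flexible, and it is natural to study it through its trace on a spacelike hypersurface $(N,h)$.

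The spinor induces a nowhere vanishing spinor $\phi$ on $N$ with
\begin{equation}\label{constraints}
\na_X\phi=\tfrac i2 W(X)\cdot\phi,\qquad U\cdot\phi=i|\phi|^2\phi .
\end{equation}
Here $W$ is the Weingarten map, and $U$ is defined by $h(U,X)=-i\langle X\cdot\phi,\phi\rangle$. We call a triple $(h,W,\phi)$ with $W$ symmetric, $\phi$ nowhere zero and \eqref{constraints} a \emph{solution}. By work of Baum, Leistner and Lischewski \cite{BLL,LL}, every solution comes from a Lorentzian manifold with a lightlike parallel spinor. So the solutions on closed manifolds are exactly the data on compact Cauchy hypersurfaces of such spacetimes.

\subsection{The constraint equations on closed manifolds}

The form $\theta=U^\flat$ is closed, and $\ker\theta$ defines a foliation with Ricci-flat leaves. On a closed connected manifold the leaves are all compact or all dense.

Ammann, Kr\"oncke and M\"uller \cite{AKM} showed that a curve of metrics with parallel spinors on a closed manifold $M$ gives a solution on $M\times(a,b)$. A closed curve gives a solution on $M\times S^1$ if a monodromy operator $P$ fixes the spinor; they call this the \emph{fitting condition}. Ammann, Gl\"ockle and Kr\"oncke \cite{AGK} recently extended the construction and proved a converse for spacetimes of the form $\R\times(a,b)\times M$ with $M$ closed. Less is known about dense leaves. Ammann and Gl\"ockle \cite[Sec.~5]{AG} proved that $\pi_1(N)$ is then virtually solvable of derived length at most~$2$. They expected, and left open, that such solutions can be deformed to ones with compact leaves. The case $\dim N=3$ was studied by Murcia and Shahbazi \cite{MS}.

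In this article we prove the following for closed manifolds of any dimension.
\begin{enumerate}[(1)]
\item Up to replacing $h$ by $h+\theta\otimes\eta+\eta\otimes\theta$ with $\theta\wedge d\eta=0$, every solution comes from one of two constructions (Theorem~\ref{thm.class}). The first is that of \cite{AKM}, on a mapping torus. The second, Main Construction~\ref{main2}, starts from a closed manifold with a parallel spinor which fibres over a torus, and from a function on that torus.
\item Every solution can be deformed, by an arbitrarily $C^\infty$-small path of solutions, to one with compact leaves (Theorem~\ref{thm.deform}). A solution with dense leaves exists on $N$ if and only if $b_1(N)\ge2$ and $N$ has a Riemannian metric with a parallel spinor (Corollary~\ref{cor.dense}).
\item Within a homotopy class of curves, $P$ runs exactly through a coset of an explicit compact group, and the curves for which $P$ has finite order are dense (Theorem~\ref{thm.fit}). This gives a criterion for $N$ to carry a solution. Up to finite coverings the fitting condition drops out of it (Corollary~\ref{cor.exist}).
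\end{enumerate}
The part of (1) about compact leaves is essentially contained in \cite{AKM,AGK}; we include a short proof. For loops in the premoduli space, the density in (3) was announced in \cite[Sec.~6]{AKM} as a consequence of work in progress by Ammann, Kr\"oncke and Wei\ss{}; we know of no published proof. We do not discuss when different data give isometric solutions.

Section~\ref{sec.prelim} rewrites \eqref{constraints} in terms of the foliation and collects the results we quote. Section~\ref{sec.compact} treats compact leaves. Solutions with dense leaves are constructed in Section~\ref{sec.constr}, classified in Section~\ref{sec.class} and deformed in Section~\ref{sec.deform}. Section~\ref{sec.fit} deals with the fitting condition. The appendix contains the Fourier analysis which lets us avoid Diophantine hypotheses.

\section{Preliminaries}\label{sec.prelim}

\subsection{Conventions}

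Throughout, $N$ is a closed connected spin manifold of dimension $n\ge2$, and $\Sigma N$ is a fixed irreducible complex spinor bundle. Limits are taken in the $C^\infty$-topology. Spinors for metrics $g_0$ and $g_0(A\,\cdot,A\,\cdot)$, with $A$ symmetric and positive, are compared by the spin lift of $A$, as in \cite{BG}.

Let $\theta$ be a closed nowhere vanishing $1$-form, and let $\cF$ be the foliation with $T\cF=\ker\theta$. The periods of $\theta$ form a group $\Lambda\subset\R$ of rank $q\ge1$. On the associated $\Lambda$-covering $\hat N$ we have $\theta=ds$ and $s\circ\gamma=s+\gamma$ for $\gamma\in\Lambda$. The flow of any vector field $Z$ on $N$ with $\theta(Z)=1$ identifies $\hat N$ with $\R\times s^{-1}(0)$. The leaves are the images of the connected level sets of $s$. They are compact if $q=1$ and dense if $q\ge2$.

We write $\dF$ for the leafwise differential. For leafwise forms, $\omega\sim\omega'$ means that $\omega-\omega'$ is a limit of $\dF$-exact forms. Given a metric $g$ on $T\cF$, we integrate against $\theta\wedge\mathrm{vol}_g$. Leafwise divergences then have integral zero.

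\subsection{Spinors along a foliation}

A metric $h$ on $N$ determines $g=h|_{T\cF}$, the unit normal $\nu=\theta^\sharp/|\theta|$, and $Z=\nu/|\theta|$. Let $\na^Z$ be the projection of the Levi-Civita connection to $T\cF$. Along the leaves it is the Levi-Civita connection of $g$. Since $T\cF$ is integrable,
\begin{equation}\label{nablaZ}
\na^Z_ZX=[Z,X]+\tfrac12\,g^{-1}(\cL_Zg)X .
\end{equation}
Thus $\na^Z$ depends only on $g$ and $Z$. The bundle $S=\{\psi\in\Sigma N\mid\nu\cdot\psi=i\psi\}$ is associated to the induced spin structure of $(T\cF,g)$. It is the spinor bundle of $T\cF$ for even $n$ and a half-spinor bundle for odd $n$. So it inherits $\na^Z$, and leafwise forms of even degree act on it.

The following reformulation is in substance due to \cite{LL}.

\begin{lemma}\label{lem.reform}
The map $(h,W,\phi)\mapsto(h,U^\flat,\phi/|\phi|)$ is a bijection from the set of solutions onto the set of triples $(h,\theta,\psi)$, where $\theta$ is closed and nowhere zero and $\psi$ is a $\na^Z$-parallel unit section of $S$.
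\end{lemma}

\begin{proof}
For a solution we have $|U|=|\phi|^2$, and differentiating the definition of $U$ gives $\na U=-|\phi|^2W$. Hence $U^\flat$ is closed. Now let $\theta$ be closed, $U=\theta^\sharp=u\nu$, and let $\psi$ be any unit section of $S$. The vector field associated to $\phi=\sqrt u\,\psi$ is $U$. The Gauss formula $\na_X\psi=\na^Z_X\psi-\frac12\na_X\nu\cdot\nu\cdot\psi$ gives
\[
\na_X\phi=\sqrt u\,\na^Z_X\psi-\tfrac{i}{2u}\na_XU\cdot\phi .
\]
So \eqref{constraints} holds with the symmetric endomorphism $W=-u^{-1}\na U$ if and only if $\na^Z\psi=0$.
\end{proof}

From now on we write solutions as $(h,\theta,\psi)$. Let $Y$ be tangent to $\cF$. By \eqref{nablaZ}, $\na^{Z+Y}-\na^Z$ is $-\theta$ times the skew part of the leafwise derivative $\na Y$. On $S$ this reads
\begin{equation}\label{change}
\na^{Z+Y}=\na^Z-\tfrac14\,\theta\otimes(\dF Y^\flat)\cdot{} .
\end{equation}
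Two metrics induce the same $g$ if and only if they differ by $2\theta\eta:=\theta\otimes\eta+\eta\otimes\theta$ for a $1$-form $\eta$. Passing from $h$ to $h+2\theta\eta$ replaces $Z$ by $Z+Y$ with $Y^\flat=-\eta|_{T\cF}$. Hence the two connections on $T\cF$ agree if and only if $\theta\wedge d\eta=0$. In that case we call $(h+2\theta\eta,\theta,\psi)$ a \emph{shift} of $(h,\theta,\psi)$, provided the new metric is positive definite. Shifts of solutions are solutions. The choice $\eta=\lambda\theta$ accounts for the scaling function in \cite{AKM} and the function $u$ in \cite{AGK}.

\begin{lemma}\label{lem.inst}
Let $\psi,\psi'$ be leafwise parallel sections of $S$, with $|\psi|=1$.
\begin{enumerate}[\rm(a)]
\item If $\omega\sim0$ has even degree, then $\int\langle\omega\cdot\psi,\psi'\rangle=0$.
\item If a leafwise $2$-form $\Omega$ satisfies $\Omega\cdot\psi=0$ and $\Omega\wedge\Omega\sim0$, then $\Omega=0$.
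\end{enumerate}
The same holds on a single compact leaf.
\end{lemma}

\begin{proof}
The functional $\omega\mapsto\langle\omega\cdot\psi,\psi'\rangle$ is leafwise parallel, so it maps exact forms to divergences. This proves (a). In the Clifford algebra $\Omega\cdot\Omega=\Omega\wedge\Omega-|\Omega|^2$. Thus in (b) we have $|\Omega|^2=\langle(\Omega\wedge\Omega)\cdot\psi,\psi\rangle$, and (a) applies.
\end{proof}

\subsection{Some known facts}

For a closed connected spin manifold $M$, let $\Mpar(M)$ be the space of metrics with a non-zero parallel spinor. For a Ricci-flat metric $g$, let $\cT_g$ be the kernel of the Einstein operator $\Delta_E=\na^*\na-2\mathring R$ on symmetric $2$-tensors, which we also view as endomorphisms. Elements of $\cT_g$ are divergence free. The operator $\Delta_E$ is the Lichnerowicz Laplacian, so it commutes with parallel bundle maps. We write $\Pi$ for the $L^2$-projection onto parallel sections.

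\begin{enumerate}[(F1)]
\item \cite[Sec.~2.1, App.~D]{AKM} For a smooth curve $g_s$ of Ricci-flat metrics on a closed manifold there are unique vector fields $Y_s$, orthogonal to the parallel ones, such that $\dot g_s-\cL_{Y_s}g_s$ is divergence free. They depend smoothly on $s$, and this \emph{divergence free part} of $\dot g_s$ lies in $\cT_{g_s}$.
\item \cite{AKWW} Near $g\in\Mpar(M)$, the Ricci-flat metrics in Ebin's slice \cite{Ebin} form a manifold contained in $\Mpar(M)$, with tangent space $\cT_g$. On $\Mpar(M)$, the dimension of $\cT_g$, the dimension of the space of parallel spinors and the conjugacy class of the holonomy group are locally constant.
\item \cite{ALK} Consider a Riemannian foliation of a closed manifold with a bundle-like metric, for instance $\cF$ with $g+\theta^2$. For a smooth leafwise form $\omega$, the leafwise heat flow $e^{-t\Delta_\cF}\omega$ is smooth. As $t\to\infty$, it converges in $C^\infty$ to the $L^2$-projection $\cH\omega$ of $\omega$ onto leafwise harmonic forms.
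\end{enumerate}
If $\dF\omega=0$, then $e^{-t\Delta_\cF}\omega-\omega$ is exact, so $\cH\omega\sim\omega$. If the leaves are Ricci-flat, Bochner's formula integrated over $N$ shows that leafwise harmonic $1$-forms are leafwise parallel.

\section{Solutions with compact leaves}\label{sec.compact}

For a curve of metrics $g_s$ on $M$ put $a_s=g_s^{-1}\dot g_s$. On $\R\times M$ with $Z=\pa_s$, formula \eqref{nablaZ} becomes $\na_s=\pa_s+\frac12a_s$. This is the connection of \cite{BG}, called the BBGM connection in \cite{AKM}. We denote its parallel transport from $0$ to $s$ by $T_s$. The spinor case of the last assertion below is \cite[Sec.~4]{AKM}.

\begin{lemma}\label{lem.transport}
Let $g_s$ be Ricci-flat metrics on a closed manifold, and let $\sigma_s$ be a smooth family of $g_s$-parallel tensors or spinors. Then $\na_s\sigma$ is parallel at each $s$ with $\divv\dot g_s=0$. In particular, along a curve in $\Mpar(M)$ with $\divv\dot g_s\equiv0$, the map $T_s$ preserves parallel tensors and spinors.
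\end{lemma}

\begin{proof}
The variation formula for the Levi-Civita connection gives
\[
g(R(\pa_s,e_k)e_i,e_j)=\tfrac12(\na_i\dot g_{kj}-\na_j\dot g_{ki}).
\]
Take the divergence in $k$ and commute derivatives. The Ricci terms vanish, and the terms $\mathring R\dot g$ cancel by symmetry in $i,j$. So the divergence is zero if $\divv\dot g=0$. As $\na_X\na_s\sigma=-R(\pa_s,X)\sigma$, we get $\na^*\na\na_s\sigma=0$, and $\na_s\sigma$ is parallel. By (F2) the parallel sections form vector bundles over the parameter interval, and we have just shown that $\na_s$ preserves them.
\end{proof}

Let $f$ be a spin diffeomorphism of $M$, that is, a diffeomorphism with a lift to the spin structure. Let $M_f$ be the quotient of $\R\times M$ by $(s+1,y)\mapsto(s,f(y))$. We write $\Gpar(g)$ for the space of $g$-parallel sections of $S$ over $M$. A smooth curve $(g_s)_{s\in\R}$ is \emph{admissible} if $g_{s+1}=f^*g_s$ and $\Gpar(g_s)\ne0$ for all $s$.

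Projecting $\na_s$ gives a connection $D=\Pi\na_s$ on the bundle of the spaces $\Gpar(g_s)$. By \eqref{change} and Lemma~\ref{lem.inst}(a), $D$ is invariant under pull-back by families of diffeomorphisms. Its monodromy around the circle is a unitary map $P$ of $\Gpar(g_0)$, where we use the pointwise scalar product. By (F1) we can achieve $\divv\dot g_s=0$, at the cost of changing $f$ by an isotopy. Then $D=\na_s$ and $P=f_*\circ T_1$. Lemma~\ref{lem.reform} now gives the construction of \cite{AKM}, for mapping tori.

\begin{mainconstruction}[Compact leaves]\label{main1}
Let $(g_s)$ be admissible with $\divv\dot g_s=0$, let $c>0$, and let $\psi_0\in\Gpar(g_0)$ be a unit spinor with $P\psi_0=\psi_0$. Then $(g_s+ds^2,\,c\,ds,\,T_s\psi_0)$ is a solution on $M_f$.
\end{mainconstruction}

\begin{proposition}\label{prop.compact}
Every solution with compact leaves is a shift of a solution from Main Construction~\ref{main1}.
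\end{proposition}

\begin{proof}
The leaves are the fibres of a bundle $N\to S^1$. By the uniqueness in (F1), there is a global field $Y$ tangent to $\cF$ such that $Z_0=Z-Y$ has leafwise divergence free $\cL_{Z_0}g$. The flow of $Z_0$ presents $N$ as a mapping torus with $\divv\dot g_s=0$. By \eqref{change},
\[
\na^{Z_0}_{Z_0}\psi=\tfrac14\,\dF Y^\flat\cdot\psi .
\]
On each leaf, the left side is parallel by Lemma~\ref{lem.transport}, and the right side is orthogonal to parallel sections by Lemma~\ref{lem.inst}(a). So both vanish. Lemma~\ref{lem.inst}(b) gives $\dF Y^\flat=0$, hence $\na^Z=\na^{Z_0}$.
\end{proof}

\section{Construction of solutions with dense leaves}\label{sec.constr}

Let $d\ge1$ and $q=d+1$, and write points of $\R^q$ as $(s,x)\in\R\times\R^d$. Let $\Lambda\subset\R^q$ be a lattice on which $s$ is injective. Let $\Lambda$ act isometrically on a closed connected manifold $(Q,g_Q)$, possibly a point. Suppose that
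\begin{equation}\label{model}
N=(\R^q\times Q)/\Lambda,\qquad h_0=ds^2+|dx|^2+g_Q
\end{equation}
is spin and has a parallel unit spinor $\psi_0$ with $\pa_s\cdot\psi_0=i\psi_0$. We put $\theta=ds$.

We expand functions on the torus $\R^q/\Lambda$ in the characters $e_k=e^{i(k_ss+k'\cdot x)}$, where $k=(k_s,k')\in2\pi\Lambda^*$. If $k\ne0$, then $k'\neq0$, because $s(\Lambda)$ is not cyclic. Put $\hat k=k'/|k'|$. For a smooth real function $w=\sum_{k\ne0}w_ke_k$ define
\begin{align}
A&=I+\sum_{k\ne0}w_k\,\hat k\,\hat k^{T}e_k,\label{defA}\\
\eta_w&=\sum_{k\wedge l\ne0}k_s\,w_kw_l\,\langle\hat k,\hat l\rangle\,\frac{\hat l-\hat k}{|k'|+|l'|}\,e_{k+l}.\label{defeta}
\end{align}
The leafwise forms $\beta_j=\sum_m(A-I)_{jm}dx_m$ are closed and have mean zero. We also view $\eta_w$ as a leafwise $1$-form. It equals $\sum_j\mathcal B(\dot\beta_j,\beta_j)$, where the dot is $\pa_s$ and $\mathcal B$ is the operator of Lemma~\ref{lem.fourier}(c). So $\eta_w$ is smooth, depends smoothly on $w$, and satisfies $\dF\eta_w=\sum_j\dot\beta_j\wedge\beta_j$.

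Assume that $A$ is positive definite, and set
\[
h_w=ds^2+|A\,dx+A^{-1}\eta_w\,ds|^2+g_Q .
\]
Its leafwise metric is $g=\sum\alpha_j^2+g_Q$ with $\alpha_j=dx_j+\beta_j$, and $Z=\pa_s+Y$ with $Y^\flat=-\eta_w$. The $\alpha_j$ are leafwise closed and orthonormal, hence leafwise parallel. Write $\cL_Z\alpha_j=\sum_m C_{jm}\alpha_m$. By \eqref{nablaZ}, the $\alpha_j$ are $\na^Z$-parallel if $C$ is symmetric. As $A$ is symmetric, we have $\sum\dot\beta_j\wedge dx_j=0$, and thus indeed
\[
\sum_j\cL_Z\alpha_j\wedge\alpha_j=\sum_j\dot\beta_j\wedge\beta_j+\dF Y^\flat=0 .
\]
Hence $A\oplus\mathrm{id}_{TQ}$ is a parallel isometry from $T\cF$ with the metric and connection of $h_w$ to $T\cF$ with those of $h_0$. Let $\psi_w$ correspond to $\psi_0$ under its spin lift.

\begin{mainconstruction}[Dense leaves]\label{main2}
For every smooth $w$ for which \eqref{defA} is positive definite, $(h_w,ds,\psi_w)$ is a solution with dense leaves on the manifold \eqref{model}.
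\end{mainconstruction}

\begin{rem}\label{rem.liouville}
Suppose that $v=-\sum w_k|k'|^{-2}e_k$ is smooth. Then $A=I+\mathrm{Hess}_xv$. With $\tilde x=x+\mathrm{grad}_xv$, the form $ds$ is parallel for the Ricci-flat metric $h_1=ds^2+|d\tilde x|^2+g_Q$. This metric induces the same $g$ and the same connection as $h_w$, so $h_w$ is a shift of $h_1$. This applies to trigonometric polynomials $w$, and to all $w$ if a Diophantine bound $|k'|\ge c|k|^{-m}$ holds.

If no such bound holds, there are small smooth $w$ for which $w_k/|k'|$ is not rapidly decreasing. Then no metric with parallel $\theta$ induces $g$. Indeed, its field $Z$ would satisfy $\cL_Zg=0$. So $\cL_Z\alpha_j\sim0$ would be leafwise parallel, hence zero, and $\dot\beta_j$ would be exact on $N$. Averaging over $Q$ and applying Lemma~\ref{lem.fourier}(b) would make $\beta_j$ exact on the torus, a contradiction. So the parameter $w$ cannot be omitted.
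\end{rem}

\section{The two constructions give all solutions}\label{sec.class}

\begin{theorem}\label{thm.class}
Up to a spin diffeomorphism, every solution on a closed connected manifold is a shift of a solution from Main Construction~\ref{main1} or Main Construction~\ref{main2}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.compact} we may assume $q\ge2$. Put $d=q-1$. The leaves are dense, and they are Ricci-flat because they carry a parallel spinor.

\medskip\noindent\emph{Step 1: Leafwise parallel forms.}
View $\mathrm{Hom}(\Lambda,\R)$ as a subspace of $H^1(N;\R)$. We claim that on this subspace the map $[\zeta]\mapsto\cH(\zeta|_{T\cF})$ has kernel $\R[\theta]$.

Let $[\zeta]$ be in the kernel. By (F3) it has representatives whose restrictions to $T\cF$ tend to $0$. Let $F_m$ be their primitives on $\hat N$. Let $c(s)$ be a flow line of $Z$ parametrized by $s$, and put $u_m=F_m\circ c$. For $\gamma\in\Lambda$, the points $c(s+\gamma)$ and $\gamma c(s)$ lie in the same level set, at a leafwise distance which is locally bounded in $s$. Hence $u_m(s+\gamma)-u_m(s)\to[\zeta](\gamma)$ locally uniformly. Passing to the limit in the identity
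\[
\int_0^{\gamma'}\bigl(u_m(s+\gamma)-u_m(s)\bigr)\,ds=\int_0^{\gamma}\bigl(u_m(s+\gamma')-u_m(s)\bigr)\,ds
\]
gives $\gamma'\,[\zeta](\gamma)=\gamma\,[\zeta](\gamma')$. This proves the claim.

The image is therefore a $d$-dimensional space of leafwise parallel forms. Their scalar products are constant, as the leaves are dense. So there is a basis $[\theta],[\zeta_1],\dots,[\zeta_d]$ of $\mathrm{Hom}(\Lambda,\R)$ for which the forms $\alpha_j=\cH(\zeta_j|_{T\cF})$ are pointwise orthonormal. We may choose the representatives with $\zeta_j|_{T\cF}$ as close to $\alpha_j$ as we wish. Let $x_j$ be a primitive of $\zeta_j$ on $\hat N$. Then $(s,x):\hat N\to\R^q$ is a submersion, equivariant for an embedding of $\Lambda$ as a lattice. Since $N$ is compact, it is a fibre bundle with closed fibre of dimension $n-q$.

\medskip\noindent\emph{Step 2: Splitting the leaves.}
Since $\alpha_j\sim\zeta_j|_{T\cF}$, the $\alpha_j$ have no periods on the level sets of $s$. So $\alpha_j=\dF r_j$ for smooth functions $r_j$ on $\hat N$, normalized to vanish along $c$. The level sets are complete and the leafwise gradients of the $r_j$ are parallel. Hence each level set splits isometrically as $\R^d\times Q_s$, where $Q_s$ is the zero set of $r$. The connected $(n-q)$-manifold $Q_s$ is homotopy equivalent to $\hat N$. By Step~1 it has $H_{n-q}(Q_s;\Z/2)\ne0$, so it is closed. A submersion with compact connected fibres is a fibre bundle. Thus
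\[
\hat N=\R\times\R^d\times Q\ni(s,r,y),\qquad g=|dr|^2+g_{Q,s}.
\]
By (F1) we can assume that $\dot g_{Q,s}$ is divergence free. Each $\gamma\in\Lambda$ preserves the $\alpha_j$, so $g_{Q,s}$ and $g_{Q,s+\gamma}$ are isometric. Diffeomorphism orbits are embedded submanifolds in the Sobolev completions of the space of metrics \cite{Ebin}, and $0$ is an accumulation point of $\Lambda$. So $\dot g_{Q,s}$ is tangent to the orbit. It is also divergence free, hence zero. We write $g_Q$ for the constant metric. The deck transformations take the form
\[
\gamma(s,r,y)=\bigl(s+\gamma,\;r+b_\gamma(s),\;f_\gamma(s)y\bigr),\qquad f_\gamma(s)\in\Isom(Q).
\]
By Bochner's theorem, the identity component $G$ of the compact group $\Isom(Q)$ is a torus whose Lie algebra $\ft$ consists of the parallel vector fields.

Let $B=(\R\times\R^d)/\Lambda$. Averaging over $Q$, we may assume that the $x_j$ depend only on $(s,r)$, and that $\alpha_j\sim dx_j$ holds on $B$. The equivariant map $(s,r)\mapsto(s,x)$ shows that $B$ is a closed manifold. It induces a local diffeomorphism $B\to\R^q/\Lambda$ which is bijective on $\pi_1$, hence a diffeomorphism. So Lemma~\ref{lem.fourier} applies on $B$ and its finite coverings.

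\medskip\noindent\emph{Step 3: The product connection.}
In the coordinates $(s,r,y)$, let $\na^0=\na^{\pa_s}$ be the product connection on $T\cF$. The fields $\gamma_*\pa_s-\pa_s$ are leafwise parallel, so $\na^0$ descends to $N$. We claim that every leafwise parallel section $\sigma$ of $S$ or $T^*\cF$ over $N$ is $\na^0$-parallel.

Regard $\sigma$ as a curve $\sigma_s$ of parallel sections over $\R^d\times Q$. Choose a subgroup $\Lambda'\subset\Lambda$ of finite index on which $f_\gamma(s)\in G$. Flows of parallel vector fields fix parallel sections. So $\Lambda'$ acts on these sections by a sign, coming from the spin lift. Hence $\sigma_{s+\gamma}=\sigma_s$ for all $\gamma$ in the dense group $2\Lambda'$, and the claim follows.

Write $Z=\pa_s+Y$ on $\hat N$. The form $\Omega=\dF Y^\flat$ descends to $N$. Since $\psi$ is parallel for both $\na^Z$ and $\na^0$, formula \eqref{change} gives $\Omega\cdot\psi=0$.

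\medskip\noindent\emph{Step 4: $\Omega=0$.}
Let
\[
\bar Y=\sum_jz_j(s,r)\,\pa_{r_j}+\tau(s,r),\qquad \tau(s,r)\in\ft,
\]
be the $L^2(Q)$-projection of $Y$ onto fields which are parallel along $Q$. Since $\gamma_*Y-Y$ is leafwise parallel, $Y-\bar Y$ and $\pa_s+\bar Y$ are $\Lambda$-invariant. In particular $Z_B=\pa_s+\sum z_j\pa_{r_j}$ descends to $B$, and
\[
\dF z_j=\cL_{Z_B}\alpha_j\sim\cL_{Z_B}dx_j\sim0 .
\]
Choose a basis $\xi_m$ of the lattice $\ker(\exp:\ft\to G)$. Let $t_m$ be the corresponding coordinates on $G$, and write $\tau=\sum\tau_m\xi_m$. Consider the principal $G$-bundle $(\R\times\R^d\times G)/\Lambda'$ over $B'=(\R\times\R^d)/\Lambda'$. By the invariance of $\pa_s+\bar Y$, the forms $dt_m-\tau_m\,ds$ define a connection on it. Its curvature forms $ds\wedge\dF\tau_m$ have integral cohomology classes. Let $c_m$ be the mean of $\dF\tau_m$, a constant combination of the $dx_j$. Then $ds\wedge c_m$ is integral, and $\dF\tau_m\sim c_m$ by Lemma~\ref{lem.fourier}(a). On $\hat N/\Lambda'$ we obtain
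\[
\Omega=\dF(Y-\bar Y)^\flat+\sum_j\dF z_j\wedge\alpha_j+\sum_m\dF\tau_m\wedge\xi_m^\flat\;\sim\;\sum_mc_m\wedge\xi_m^\flat .
\]
If $q\ge3$, then all $c_m$ vanish. Otherwise the kernel of $ds\wedge c_m$ would be a non-zero rational subspace of $\ker ds$, whereas $s$ is injective on $\Lambda$. If $q=2$, then all $c_m$ are multiples of $dx_1$. In both cases $\Omega\wedge\Omega\sim0$, and Lemma~\ref{lem.inst}(b) gives $\Omega=0$. Thus $\na^Z=\na^0$.

Averaging $\Omega(\pa_{r_j},\xi_m)=0$ and $\Omega(\pa_{r_i},\pa_{r_j})=0$ over $Q$ gives
\begin{equation}\label{avg}
\dF\tau=0,\qquad \sum_j\cL_{Z_B}\alpha_j\wedge\alpha_j=0 .
\end{equation}
So $\tau$ depends only on $s$. We replace $y$ by $\exp(-\int_0^s\tau)\,y$, which does not change $\na^0$ and achieves $\tau=0$. Now the span of $\pa_s$ and the $\pa_{r_j}$ is $\Lambda$-invariant, so the $f_\gamma$ are independent of $s$. In the coordinates $(s,x,y)$, the manifold $N$ therefore has the form \eqref{model}.

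\medskip\noindent\emph{Step 5: The normal form.}
We work on $B$, where $\pa_s$ and the dot now refer to the coordinates $(s,x)$. Put $\beta_j=\alpha_j-dx_j\sim0$. The field $Y'=Z_B-\pa_s$ is tangent to the leaves, and $\sum\cL_{Y'}\alpha_j\wedge\alpha_j=\dF\sum\alpha_j(Y')\alpha_j$. So by \eqref{avg} the form
\[
\sum_j\dot\alpha_j\wedge\alpha_j=\sum_j\dot\beta_j\wedge dx_j+\sum_j\dot\beta_j\wedge\beta_j
\]
is exact. The last sum is exact by Lemma~\ref{lem.fourier}(c). Lemma~\ref{lem.fourier}(b) then shows that $\sum\alpha_j\wedge dx_j=\sum\beta_j\wedge dx_j$ is exact. Write it as $\dF\sum v_j\alpha_j$ with $v_j\in C^\infty(B)$. The leafwise forms $\zeta_j'=dx_j+\dF v_j$ satisfy $\sum\alpha_j\wedge\zeta_j'=0$. That is, the matrix $\langle\zeta'_i,\alpha_j\rangle$ is symmetric.

Apply the leafwise heat flow of the flat metric $\sum\alpha_j^2$ to the $\zeta_j'$. It acts entrywise on this matrix, so symmetry is preserved. It changes the $\zeta'_j$ by exact forms, and by (F3) they converge to the $\alpha_j$. At a large finite time the matrix is positive definite. As in Step~2, the resulting forms are the leafwise differentials of new equivariant coordinates, again called $x_j$.

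Now $\alpha=A\,dx$ with $A$ symmetric and positive definite, and $\alpha_j\sim dx_j$. So $A$ has mean $I$. For $k\ne0$, its $k$-th Fourier coefficient is symmetric, and its rows are multiples of $k'$ because $\dF\alpha_j=0$. It is thus a multiple of $\hat k\hat k^T$. This is \eqref{defA} with $w=\tr A-d$.

The metrics $h$ and $h_w$ induce the same $g$. They induce the same connection on $T\cF$, namely the one which makes the $\alpha_j$ parallel and is the product connection on $TQ$. So $h$ is a shift of $h_w$. Finally, $A\oplus\mathrm{id}_{TQ}$ maps $\psi$ to an $h_0$-parallel unit section $\psi_0$ of $S$.
\end{proof}

\begin{corollary}\label{cor.dense}
A closed connected spin manifold $N$ carries a solution with dense leaves if and only if $b_1(N)\ge2$ and $N$ has a Riemannian metric with a non-zero parallel spinor. In particular, $\pi_1(N)$ is then virtually abelian.
\end{corollary}

\begin{proof}
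Necessity follows from Theorem~\ref{thm.class}. Conversely, on a Ricci-flat manifold with $b_1\ge2$ there is a parallel unit form $\theta$ with non-cyclic period group. Clifford multiplication by a parallel unit field orthogonal to $\theta$ exchanges the two eigenspaces of $\theta^\sharp$ on parallel spinors. So $S$ has a parallel unit section, and Lemma~\ref{lem.reform} applies. The last claim follows from the Cheeger--Gromoll theorem.
\end{proof}

\section{From dense leaves to compact leaves}\label{sec.deform}

\begin{theorem}\label{thm.deform}
Every $C^\infty$-neighbourhood of a solution on a closed manifold contains a smooth path of solutions from the given one to a solution with compact leaves.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.class} we may assume that the solution is $(h_w+2\theta\eta,\theta,\psi_w)$ with $\theta\wedge d\eta=0$. We concatenate three paths, each of which can be made arbitrarily small.

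First, keep $\eta$ fixed and move $w$ linearly to a nearby trigonometric polynomial. By Remark~\ref{rem.liouville} we reach a solution $(h_1+2\theta\eta_1,\theta,\psi)$, where $\theta$ and $\psi$ are $h_1$-parallel and $\theta\wedge d\eta_1=0$.

Second, $\cH(\eta_1|_{T\cF})$ is leafwise parallel. By Steps~3 and~4 above it is the restriction of an $h_1$-parallel form. So by (F3) there are closed forms $\zeta$ on $N$ with $\zeta|_{T\cF}$ arbitrarily close to $\eta_1|_{T\cF}$. For $\lambda=(\eta_1-\zeta)(Z)$, the form $\zeta+\lambda\theta$ is close to $\eta_1$. We move $\eta_1$ linearly to it, which is a path of shifts.

Third, every class in $H^1(N;\R)$ has an $h_1$-parallel representative. Choose a short segment $\theta_t$ of parallel forms from $\theta$ to a form with rational periods. Let $\psi_t$ be the normalized projection of $\psi$ to the $i$-eigenspace of the unit normal of $\ker\theta_t$. It is $h_1$-parallel, so $(h_1,\theta_t,\psi_t)$ is a solution. Since $\theta_t\wedge d(\zeta+\lambda\theta_t)=0$, so is
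\[
\bigl(h_1+2\theta_t(\zeta+\lambda\theta_t),\;\theta_t,\;\psi_t\bigr).
\]
At the endpoint the leaves are compact. A reparametrization makes the concatenated path smooth.
\end{proof}

\section{The fitting condition}\label{sec.fit}

\subsection{Parallel endomorphisms and the curvature of $D$}

Let $g\in\Mpar(M)$. The parallel orthogonal endomorphisms of $TM$ form a compact group $K$ with Lie algebra $\fp$. It acts on $\cT_g$ by conjugation. Define ideals
\[
\fz=\{\omega\in\fp\mid[\omega,a]=0\text{ for all }a\in\cT_g\},\qquad\fk=\fz^\perp .
\]
Let $H\subset\mathrm U(\Gpar(g))$ be the connected group generated by the spin action of $\fk$.

To describe these ideals, decompose $TM=\bigoplus V_j$ into isotypic components for the full holonomy group. Then $\fp=\bigoplus\fp_j$, where $\fp_j$ is $\mathfrak{so}(m_j)$, $\mathfrak u(m_j)$ or $\mathfrak{sp}(m_j)$ and $m_j$ is the multiplicity. Each $V_j$ is either flat or orthogonal to the flat part. In the second case $m_j=1$ by de Rham's theorem.

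The blocks of any $a\in\cT_g$ lie in $\ker\Delta_E$. The operator $\mathring R$ annihilates off-diagonal blocks and flat blocks, so these are parallel. By Schur's lemma the off-diagonal blocks vanish. Hence $\fk=\bigoplus\fk_j$ and $\fz=\bigoplus\fz_j$, as follows.
\begin{itemize}
\item If $V_j$ is flat, $\fp_j$ acts on the space of all symmetric or Hermitian matrices. So $\fk_j$ is $\mathfrak{so}(m_j)$, $\mathfrak{su}(m_j)$ or $\mathfrak{sp}(m_j)$, except that $\fk_j=0$ for $\fp_j=\mathfrak{sp}(1)$.
\item If $V_j$ is not flat, $\fp_j$ is $0$, $\mathfrak u(1)$ or $\mathfrak{sp}(1)$. We have $\fk_j=\fp_j$, unless all of $\cT_g$ commutes with $\fp_j$, in which case $\fk_j=0$.
\end{itemize}
In particular $H$ is compact, and each $\fz_j$ is $0$, $\mathfrak u(1)$ or $\mathfrak{sp}(1)$.

\begin{lemma}\label{lem.curv}
For a smooth family in $\Mpar(M)$, the curvature $F(\pa_1,\pa_2)$ of $D$ is the spin action of $-\frac14\Pi[a_1,a_2]$, where $a_i$ is the divergence free part of $\pa_ig$. The elements $\Pi[a,b]$ with $a,b\in\cT_g$ span $\fk$. Transport along divergence free curves preserves $\fk$ and $\fz$.
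\end{lemma}

\begin{proof}
After pulling back by a family of diffeomorphisms, both $\pa_ig$ are divergence free at the given parameter. There $\Gpar$ has vanishing second fundamental form by Lemma~\ref{lem.transport}. So $F$ is the projection of the curvature of $\pa_i+\frac12g^{-1}\pa_ig$, which is $-\frac14[a_1,a_2]$ (compare \cite{BG}). For parallel $\psi$ and any $2$-form $\omega$ we have $\Pi(\omega\cdot\psi)=(\Pi\omega)\cdot\psi$. This proves the formula.

An element $\omega\in\fp$ is orthogonal to all $\Pi[a,b]$ if and only if $\int\tr([\omega,a]b)=0$ for all $a,b\in\cT_g$. Taking $b=[\omega,a]$ shows that this means $\omega\in\fz$.

Finally, $T_s$ identifies the groups $K$ along the curve. By (F2) the spaces $\cT_{g_s}$ become a continuous family of representations of one compact group. These are all equivalent, so their kernels agree.
\end{proof}

\subsection{The monodromy}

\begin{theorem}\label{thm.fit}
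Let $(g_s)$ be an admissible curve for $f$, with monodromy $P$, and let $H$ be the group of $g_0$.
\begin{enumerate}[\rm(a)]
\item The monodromies of the admissible curves homotopic to $(g_s)$, with $g_0$ fixed, form exactly the coset $PH$.
\item There is $\ell\ge1$ with $P^\ell\in H$.
\item Every $C^\infty$-neighbourhood of $(g_s)$ contains an admissible curve whose monodromy has finite order.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $\mathsf T_s$ be the $D$-transport. For a homotopy $g_{s,t}$ we have, up to sign,
\begin{equation}\label{variation}
P^{-1}\pa_tP=\int_0^1\mathsf T_s^{-1}F(\pa_s,\pa_t)\mathsf T_s\,ds .
\end{equation}
By Lemma~\ref{lem.curv} the integrand lies in $\mathrm{Lie}(H)$, so $P$ stays in its coset. Conversely, the holonomy group of $D$ over a ball in the slice at $g_0$ is a Lie group whose Lie algebra contains the curvature at $g_0$. It thus contains $H$. Inserting loops in this ball at the start of the curve realizes all of $PH$.

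\smallskip
(b) We may assume $\divv\dot g_s=0$, and we may replace $f$ by a power. Write $\Hol$ and $\Hol^0$ for the full and restricted holonomy groups of $g_0$ at a base point. By the Cheeger--Gromoll and de Rham theorems,
\[
\widetilde M=\R^e\times\prod_{V_j\text{ not flat}}M_j ,
\]
where $M_j$ is closed and simply connected, $TM_j=V_j$, and $\Isom(M_j)$ is finite. Moreover $\Hol/\Hol^0$ is finite. So Lemma~\ref{lem.transport}, applied on a finite covering, shows that $T_s$ also preserves parallel tensors on $\widetilde M$.

Let $\tilde f$ be a lift of $f$, and put $p=d\tilde f\circ T_1$. Composing $p$ with parallel transport back to the base point gives an orthogonal map which preserves the algebra of $\Hol$-invariant tensors. A compact linear group is determined by its invariant tensors, so this map normalizes $\Hol$. The normalizer is compact, with identity component $\Hol^0\cdot K^0$. After passing to a power, $p$ therefore acts on the parallel tensors of $\widetilde M$ as some $\kappa=(\kappa_j)\in K^0$, and $P$ is a spin lift of $\kappa$. It suffices to show that each $\kappa_j$ has a power in $\exp\fk_j$. This is clear if $\fz_j=0$.

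A transported endomorphism satisfies $\dot\omega=-\frac12[a_s,\omega]$. Hence the subbundles $V_j$ and the elements of $\fz$ are independent of $s$ and commute with $T_s$. So $\tilde f$ is a product of diffeomorphisms $f_j$ of the $M_j$ and a diffeomorphism of $\R^e$. The latter is affine, because $a_s$ is parallel on the flat part. Call its linear part $L$. The group $\pi_1(M)$ acts on $\R^e$ as a crystallographic group, with finite point group $\Phi$, and $L$ preserves its lattice of translations. Also $L=\kappa T_1^{-1}$ commutes with $\Phi$. We shall use Kronecker's theorem: an algebraic integer all of whose conjugates have modulus $1$ is a root of unity.

\emph{Case $\fz_j=\R J$, with $J$ a complex structure on $V_j$.} We must show that $\det_\C\kappa_j$ is a root of unity. Both $p$ and $T_1$ preserve $J$, hence so does $\tilde f$. On $\widetilde M$ the complex determinant line of $V_j$ has a parallel section. As $a_s$ is Hermitian, $T_1$ multiplies it by a positive factor. So $\det_\C\kappa_j=\lambda/|\lambda|$, where $\lambda$ is the factor by which $\tilde f$ multiplies this section.

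If $V_j$ is flat, then $V_j^{1,0}$ is an isotypic component of the complexified lattice, so it is defined over a cyclotomic field. Thus $\lambda=\det(L|_{V_j^{1,0}})$ is a unit in that field, and $\lambda/\bar\lambda$ is a root of unity by Kronecker's theorem.

If $V_j$ is not flat, then $(M_j,J)$ has no non-zero $\pi_1(M)$-invariant holomorphic $2$-form. Such a form would be parallel and would give an element of $\fp_j=\R J$ anticommuting with $J$. So the rational subspace $H^2(M_j;\R)^{\pi_1(M)}$ is of type $(1,1)$, and it contains a K\"ahler class. By Kodaira's theorem $M_j$ is projective. The automorphism group of a projective manifold acts through a finite group on holomorphic forms of top degree \cite[Thm.~14.10]{Ueno}. So $\lambda$ is a root of unity.

\emph{Case $\fz_j=\mathfrak{sp}(1)$.} We must show that $\kappa_j$ has finite order. Let $J_1,J_2\in\fz_j$ be anticommuting complex structures. On $V_j$, the form $a_sJ_1$ is harmonic and of type $(2,0)+(0,2)$ for $J_2$. It is therefore parallel, by Bochner's formula. Since $V_j$ is irreducible, $a_s$ and $T_1$ are scalar on $V_j$.

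If $V_j$ is not flat, then $f_j$ is a homothety of a closed manifold. So it is an isometry and has finite order. A power of $\kappa_j$ then commutes with $J_1$ and $J_2$, and equals $\pm1$.

If $V_j$ is flat, then $L|_{V_j}$ is a quaternion and a positive multiple of $\kappa_j$. Its eigenvalues $\mu,\bar\mu$ are algebraic units. Every Galois automorphism maps $V_j\otimes\C$ to a component which is again quaternionic of multiplicity one. There the two eigenvalues of $L$ again have equal modulus. So $\mu/\bar\mu$ is a root of unity by Kronecker's theorem. This proves (b).

\smallskip
(c) By Lemma~\ref{lem.curv} and (b), $P$ normalizes $H$, and together they generate a compact Lie group with identity component $H$. So the elements of finite order are dense in $PH$. It suffices to find a nearby curve at which the map from curves to $PH$ is a submersion.

We vary the curve in slice coordinates, using bump functions supported in $(0,1)$. By \eqref{variation}, the image of the differential is
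\[
E=\mathrm{span}\{\mathsf T_s^{-1}F(\dot g_s,b)\mathsf T_s\mid 0<s<1,\ b\in\cT_{g_s}\}\subset\mathrm{Lie}(H).
\]
Suppose $E\ne\mathrm{Lie}(H)$. Finitely many times $s_i$ suffice to span $E$. Fix $s_*\in(\max s_i,1)$. By Lemma~\ref{lem.curv} there are $a,b\in\cT_{g_{s_*}}$ with $A_*=\mathsf T_{s_*}^{-1}F(a,b)\mathsf T_{s_*}\notin E$. In the slice at $g_{s_*}$, add $\varepsilon\chi(s)a$ to the curve. Here $\chi$ is supported near $s_*$, with $\chi(s_*)=0$ and $\chi'(s_*)=1$. The vectors at the times $s_i$ are unchanged. The vector belonging to $(s_*,b)$ lies in $E$ for $\varepsilon=0$, and its $\varepsilon$-derivative there is $A_*+O(\|\chi\|_{L^1})$. Fix $\chi$ so that this derivative is not in $E$. Then $\dim E$ increases for all small $\varepsilon\ne0$. Finitely many such perturbations give $E=\mathrm{Lie}(H)$.
\end{proof}

Theorems~\ref{thm.deform} and~\ref{thm.fit}, together with Section~\ref{sec.compact}, give the following.

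\begin{corollary}\label{cor.exist}
Let $N$ be a closed connected spin manifold.
\begin{enumerate}[\rm(a)]
\item $N$ carries a solution if and only if it is spin diffeomorphic to some $M_f$ with an admissible curve for which an element of $PH$ has the eigenvalue~$1$.
\item After an arbitrarily small perturbation, every admissible curve for $f$ gives a solution on some cyclic covering $M_{f^\ell}$, for every initial unit spinor in $\Gpar(g_0)$.
\item A finite covering of $N$ carries a solution if and only if a finite covering of $N$ is a mapping torus $M_f$, where $f$ preserves a path component of $\Mpar(M)$.
\end{enumerate}
\end{corollary}

\begin{example}
The covering cannot be avoided. Let $\rho=e^{2\pi i/3}$, and let $M$ be the crepant resolution of $(\C/\Z[\rho])^3/\langle\rho\rangle$. It is a simply connected Calabi--Yau threefold with $b_3=2$ \cite{Beau}. The map $f=\mathrm{diag}(\rho,1,1)$ preserves a Ricci-flat metric and has the eigenvalues $\rho^{\pm1}$ on $H^3(M;\C)$. The covering $M_{f^3}=M\times S^1$ carries solutions, but $M_f$ does not.

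Indeed, $\pi_1(M_f)=\Z$, so a solution would have compact leaves homotopy equivalent to $M$. They would have holonomy $\mathrm{SU}(3)$ and $h^{2,1}=0$, so all elements of $\cT_g$ would be Hermitian \cite[Ch.~12]{Besse}. In the divergence free gauge, the holomorphic volume form defined by $\psi$ would then change only by positive factors. The generating deck transformation would have a positive eigenvalue on $H^3$ of the universal covering, a contradiction.
\end{example}

\appendix
\section{Exact forms on an irrationally foliated torus}

We use the notation of Section~\ref{sec.constr}. All forms are leafwise forms on $\R^q/\Lambda$, written in the basis $dx_j$, so that $\dF(\omega_ke_k)=ik'\wedge\omega_k\,e_k$. Since $|k'|$ may be extremely small, the space of exact forms need not be closed.

\begin{lemma}\label{lem.fourier}
Let $\omega,\beta,\beta'$ be smooth closed forms with mean zero, where $\beta$ and $\beta'$ have degree one.
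\begin{enumerate}[\rm(a)]
\item We have $\omega\sim0$.
\item If $\pa_s\omega$ is exact, then $\omega$ is exact.
\item There is a continuous bilinear operator $\mathcal B$ with $\beta\wedge\beta'=\dF\mathcal B(\beta,\beta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ne0$ put $p_k=-i|k'|^{-2}\iota_{k'}\omega_k$. Then $\dF(p_ke_k)=\omega_ke_k$, and truncating the Fourier series proves (a). We have $|k'||p_k|\le|\omega_k|$. If $\pa_s\omega=\dF\sigma$, then $|k_s||\omega_k|\le|k'||\sigma_k|$, so $|k_s||p_k|\le|\sigma_k|$. Thus $p_k$ is rapidly decreasing, which proves (b).

For (c), write $\beta=\sum b_k\hat k\,e_k$ and $\beta'=\sum b'_l\hat l\,e_l$ with rapidly decreasing coefficients. Define
\[
\mathcal B(\beta,\beta')=-i\sum_{k\wedge l\ne0}b_kb'_l\,\frac{\hat l-\hat k}{|k'|+|l'|}\,e_{k+l}.
\]
The bivectors $k\wedge l$ lie in a lattice. So there is $c>0$ such that every term of the sum satisfies
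\[
c\le|k\wedge l|\le|k||l'|+|l||k'|\le(|k|+|l|)(|k'|+|l'|).
\]
Hence the series converges in $C^\infty$ and defines a continuous operator. It is real when $\beta$ and $\beta'$ are. Finally,
\[
(k'+l')\wedge(\hat l-\hat k)=(|k'|+|l'|)\,\hat k\wedge\hat l,
\]
and $\hat k\wedge\hat l=0$ whenever $k\wedge l=0$. So $\dF\mathcal B(\beta,\beta')=\beta\wedge\beta'$.
\end{proof}

\end{document}
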